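# The Berezin–Toeplitz product expansion for the Bochner Laplacian, without kernels

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ioos, Lu, Ma and Marinescu, and independently Kordyukov, proved that Toeplitz operators on the low-lying eigenspaces of the renormalized Bochner Laplacian have a complete product expansion with bidifferential coefficients. We give a short, self-contained proof in the same generality. It uses no Schwartz kernels and no microlocal calculus. The tools are integration by parts, Duhamel's formula, Fourier inversion in one variable and a Gaussian test section.

## 1. Introduction

### The theorem

Let $(X,\omega)$ be a compact symplectic manifold of dimension $2n$. Let $L$ be a Hermitian line bundle with a Hermitian connection whose curvature $R$ satisfies $iR=2\pi\omega$. Let $E$ be a Hermitian vector bundle with a Hermitian connection, and let $\Phi\in C^\infty(X,\operatorname{End}E)$ be self-adjoint.

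Let $J$ be an almost complex structure compatible with $\omega$, and let $\gamma$ be any $J$-invariant Riemannian metric. We extend $\gamma$ and $R$ complex bilinearly. We write $U=U'+U''$ for the decomposition of a complex vector into types $(1,0)$ and $(0,1)$.

For $p\ge1$, let $\nabla$ be the connection on $L^p\otimes E$. The renormalized Bochner Laplacian is
$$
H=\nabla^*\nabla-p\tau+\Phi,\qquad \tau=\frac i2\sum_k R(v_k,Jv_k),
$$
where $(v_k)$ is a local $\gamma$-orthonormal frame. Put
$$
\mu=\min\{R(U,\bar U): U\in T^{1,0}X,\ |U|=1\}>0 .
$$
By [GU, MM1], there is a constant $c$ such that
$$
\operatorname{Spec}H\subset[-c,c]\cup[2\mu p-c,\infty).
$$
Let $\mathcal H_p$ be the sum of the eigenspaces with eigenvalue in $[-c,c]$, and let $P$ be the orthogonal projection onto it. For $f\in C^\infty(X,\operatorname{End}E)$, put $T_f=PfP$. For operators, $O(\cdot)$ refers to the $L^2$ operator norm.

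**Theorem.**

1. *There are unique bidifferential operators $C_r$ such that, for all $f,g\in C^\infty(X,\operatorname{End}E)$ and all $N\geq 1$,*
$$
T_fT_g=\sum_{r=0}^{N-1}p^{-r}\,T_{C_r(f,g)}+O(p^{-N}).
$$

2. *We have $C_0(f,g)=fg$ and*
$$
C_1(f,g)=-\sum_{l=1}^n(\nabla_{w_l}f)(\nabla_{\bar w_l}g),
$$
*where $(w_l)$ is a local frame of $T^{1,0}X$ with $R(w_l,\bar w_m)=\delta_{lm}$. For scalar $f,g$,*
$$
C_1(f,g)-C_1(g,f)=i\{f,g\}\operatorname{Id}_E,\qquad [T_f,T_g]=\frac ip\,T_{\{f,g\}}+O(p^{-2}).
$$
*Here $\{f,g\}=dg(\xi_f)$ and $2\pi\omega(\xi_f,\cdot)=df$.*

3. *$\lim_{p\to\infty}\|T_f\|=\|f\|_\infty$.*

Parts 1 and 2 contain the main result of [ILMM], its Theorem 1.2. Part 3 is its Theorem 1.4. Its Theorem 1.5 gives $C_1$ when $\gamma=\omega(\cdot,J\cdot)$. (In the March 2017 version, the factor $i/2$ in $\tau$ is misprinted, and the formula for $C_1$ lacks a factor $-1/2\pi$.)

### Earlier proofs

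For Kähler manifolds with $E=\mathbb C$, the theory was developed in [BMS, S] from the Toeplitz calculus of Boutet de Monvel and Guillemin [BG]. Ma and Marinescu [MM3] treated the kernel of the spin$^c$ Dirac operator on a symplectic manifold.

The product expansion above is due to Ioos, Lu, Ma and Marinescu [ILMM] and to Kordyukov [K1]. Both proofs have three stages:

- an off-diagonal expansion of the kernel of $P$, obtained by localization, rescaling and resolvent estimates [MM2, LMM, K1];
- an expansion of the kernel of $T_fT_g$;
- a criterion, adapted from [MM3], that recognizes a Toeplitz operator from its kernel.

This method also underlies the later extensions [KMM, K2, ILMM2].

The most concise alternative I know is Charles's calculus [C1, C2]. It applies to projections whose kernels have a prescribed complete expansion. For a spectral projection of the Bochner Laplacian, that expansion must be proved separately [C3]. On Kähler manifolds, Adachi, Ishiki and Kanno [AIK] expand the product by operator manipulations. Their quantum space is the exact kernel of a Dirac operator, whereas $H$ need not vanish on $\mathcal H_p$.

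### What is new

The contribution is the proof, which dispenses with all three stages above. Put $K=H/p$. We average the Heisenberg evolution $e^{isK}De^{-isK}$ of a differential operator $D$ against a Schwartz function of $s$. On $\mathcal H_p$, the average agrees with a differential operator to any order in $1/p$. Two choices of the Schwartz function give two facts, each valid to any order.

- On $\mathcal H_p$, the operator $T_g$ acts as a differential operator $G$. Hence $T_fT_g\approx PfGP$.
- On $\mathcal H_p$, a $(0,1)$-derivative acts as an operator of lower weight. Hence integration by parts removes all derivatives from $PfGP$.

The resulting coefficients are bidifferential by construction. Half-integer powers of $p$ never appear in the expansion, so no parity argument is needed.

The only analytic result we quote is that $H$ is self-adjoint, with discrete spectrum and smooth eigensections. We use the spectral gap only in the following form, which the appendix proves:
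$$
\operatorname{Spec}K\subset[-c/p,\,c/p]\cup[\mu,\infty)\qquad\text{for large }p. \tag{1}
$$
Thus, for large $p$, $P$ is the spectral projection of $K$ for $(-\infty,\mu)$.

Several ingredients are borrowed. Time averaging against a filter adapted to a gap comes from quasi-adiabatic continuation in lattice systems [HW, H]. Proposition 3 follows the usual proof of Egorov's theorem, and the weights are those of the Heisenberg calculus. Lemma 5 extends Tuynman's integration by parts [T]. Compressions of covariant derivatives, and a version of formula (9), appear in [C2].

Throughout, $Q=1-P$, and $c$ denotes constants independent of $p$. We assume $p$ is large, since finitely many values of $p$ affect only the constants in the theorem.

## 2. Differential operators

Choose finitely many real vector fields $e_1,\dots,e_d$ on $X$ such that
$$
U=\sum_a\gamma(U,e_a)\,e_a\qquad\text{for all }U.
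$$
To obtain them, multiply local orthonormal frames by cutoff functions $\phi_\alpha$ with $\sum\phi_\alpha^2=1$. Traces can be computed with $(e_a)$ as with an orthonormal frame. Put
$$
\iota U=(\gamma(U,e_a))_a\in\mathbb C^d,\qquad \nabla_a=\nabla_{e_a},\qquad \nabla_I=\nabla_{a_1}\cdots\nabla_{a_k}
$$
for a word $I=a_1\cdots a_k$, which may be empty.

A *symbol* is a finitely supported family $t=(t_{j,I})$ of smooth sections of $\operatorname{End}E$, independent of $p$, indexed by integers $j$ and words $I$. It defines the operator
$$
\operatorname{Op}(t)=\sum_{j,I}p^j\,t_{j,I}\nabla_I .
$$
An operator may have several symbols; this will not matter.

The index $(j,I)$ has *length* $|I|$ and *weight* $2j+|I|$. Let $\mathcal S^m$ be the space of symbols supported in weights $\le m$, and put $\mathcal D^m=\operatorname{Op}(\mathcal S^m)$. For example, a section $f$ is a symbol of weight $0$, and $\iota U$ is a symbol of weight $1$ for $\nabla_U$.

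A linear map on symbols is *differential* if it is a matrix of differential operators on $C^\infty(X,\operatorname{End}E)$ with finitely many nonzero entries in each column. Composites of differential maps are differential.

We use three standard identities:
$$
\begin{gathered}
{}[\nabla_U,f]=\nabla_Uf,\qquad \nabla_U^*=-\nabla_{\bar U}-\operatorname{div}\bar U,\\
[\nabla_U,\nabla_V]=pR(U,V)+R^E(U,V)+\nabla_{[U,V]}.
\end{gathered}\tag{2}
$$
The first lets us move coefficients to the left of derivatives. It follows that $\mathcal D^m\mathcal D^l\subset\mathcal D^{m+l}$ and $(\mathcal D^m)^*=\mathcal D^m$.

Define an endomorphism $\lambda$ of $TX\otimes\mathbb C$ by
$$
\gamma(\lambda U,V)=2R(U,V).
$$
It is Hermitian and commutes with $J$. Moreover,
$$
\lambda\ge2\mu\ \text{ on }T^{1,0}X,\qquad \lambda\le-2\mu\ \text{ on }T^{0,1}X. \tag{3}
$$
The matrix $M_{ba}=2R(e_a,e_b)$ is purely imaginary and antisymmetric, hence Hermitian. It satisfies $\lambda e_a=\sum_bM_{ba}e_b$ and $M\iota=\iota\lambda$.

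Let $\Lambda$ be the following pointwise map on symbols. On the components with fixed $j$ and fixed length $k$, it acts by the Hermitian matrix
$$
M\otimes1\otimes\cdots\otimes1+\dots+1\otimes\cdots\otimes1\otimes M\qquad\text{on }(\mathbb C^d)^{\otimes k}.
$$
For $k=0$ it is zero.

**Lemma 1.** *There is a differential map $\rho$, which lowers weight by at least one and raises length by at most one, such that*
$$
[K,\operatorname{Op}(t)]=\operatorname{Op}(\Lambda t+\rho t).
$$

*Proof.* We have
$$
K=-p^{-1}\sum_a\big(\nabla_a^2+(\operatorname{div}e_a)\nabla_a\big)-\tau+p^{-1}\Phi .
$$
Hence (2) gives
$$
[K,f]=-\frac2p\sum_a(\nabla_af)\nabla_a+\frac1p\,\delta f,\qquad [K,\nabla_U]=\nabla_{\lambda U}+Z_U. \tag{4}
$$
Here $\delta$ is a $p$-independent differential operator on sections of $\operatorname{End}E$, and $Z_U\in\mathcal D^0$ has length at most $2$.

Expand $[K,p^jf\nabla_{a_1}\cdots\nabla_{a_k}]$ by the product rule, insert (4), and move all coefficients to the left. The terms of weight $2j+k$ are those in which one factor $\nabla_a$ is replaced by $\sum_bM_{ba}\nabla_b$ and no derivative falls on $M$. They give $\Lambda$. Every other term has smaller weight and length at most $k+1$, and its coefficient is a differential operator applied to $f$. These terms define $\rho$. ∎

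**Lemma 2.** *If $D\in\mathcal D^m$, then $DP=O(p^{m/2})$ and $PD=O(p^{m/2})$.*

Here $PD$ is identified with its bounded extension $(D^*P)^*$.

*Proof.* Put
$$
\beta_k=\max_{|I|\le k}\,p^{-|I|/2}\|\nabla_IP\|.
$$
This is finite, because $\mathcal H_p$ is a finite-dimensional space of smooth sections. It suffices to bound each $\beta_k$ uniformly in $p$.

Let $u\in\mathcal H_p$ be a unit vector, let $|I|=k$, and put $v=\nabla_Iu$. Then $\|v\|\le p^{k/2}\beta_k$ and
$$
Kv=\nabla_IKu+[K,\nabla_I]u .
$$
The vector $Ku$ lies in $\mathcal H_p$ and has bounded norm. By Lemma 1, $[K,\nabla_I]$ has weight at most $k$ and length at most $k+1$. So $\|Kv\|\le c\,p^{k/2}\beta_{k+1}$, and
$$
\sum_a\|\nabla_av\|^2=p\,\big\langle(K+\tau-p^{-1}\Phi)v,v\big\rangle\le c\,p^{k+1}\beta_{k+1}\beta_k .
$$
Thus $\beta_{k+1}^2\le c\,\beta_{k+1}\beta_k$, that is, $\beta_{k+1}\le c\,\beta_k$. Since $\beta_0\le1$, induction finishes the proof. ∎

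## 3. Time averaging

Write $\chi\in C_c^\infty(\mathbb R)$ as $\chi(x)=\int\hat\chi(s)e^{isx}\,ds$, where $\hat\chi$ is a Schwartz function. For a differential operator $D$, put
$$
F_\chi(D)=\int_{\mathbb R}\hat\chi(s)\,e^{isK}De^{-isK}P\,ds .
$$
If $u\in\mathcal H_p$ and $Ku=\nu u$, the spectral theorem gives
$$
F_\chi(D)u=\chi(K-\nu)\,Du. \tag{5}
$$

**Proposition 3.** *For each $\chi$ there are differential maps $A_0,A_1,\dots$, with $A_0=\chi(\Lambda)$ and $A_q\mathcal S^m\subset\mathcal S^{m-q}$, such that for all $t\in\mathcal S^m$ and $N\ge0$,*
$$
F_\chi(\operatorname{Op}(t))=\sum_{q=0}^N\operatorname{Op}(A_qt)P+O\big(p^{(m-N-1)/2}\big).
$$

*Proof.* Define symbols $t_q(s)\in\mathcal S^{m-q}$ by
$$
t_0(s)=e^{is\Lambda}t,\qquad t_{q+1}(s)=i\int_0^se^{i(s-r)\Lambda}\rho\,t_q(r)\,dr .
$$

On each block of components, $e^{is\Lambda}$ is a smooth unitary matrix function on $X$. Its derivative along a vector field $U$ is
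$$
i\int_0^se^{i(s-r)\Lambda}(U\Lambda)\,e^{ir\Lambda}\,dr .
$$
By induction, its derivatives of order $l$ on $X$ are $O((1+|s|)^l)$.

It follows that $t\mapsto t_q(s)$ is a differential map whose coefficients, and each of their derivatives, grow at most polynomially in $s$. In each column, the nonzero entries lie in a finite set of positions and have bounded order, independently of $s$. Therefore
$$
A_qt=\int\hat\chi(s)\,t_q(s)\,ds
$$
defines a differential map that lowers weight by at least $q$. Also $A_0=\chi(\Lambda)$.

Put $D(s)=\sum_{q\le N}\operatorname{Op}(t_q(s))$, so that $D(0)=\operatorname{Op}(t)$. We have $\dot t_0=i\Lambda t_0$ and $\dot t_{q+1}=i\Lambda t_{q+1}+i\rho t_q$. Lemma 1 gives
$$
\dot D(s)-i[K,D(s)]=-i\operatorname{Op}(\rho\,t_N(s)).
$$
Since $P$ commutes with $K$ and has a finite-dimensional range of smooth sections, we may differentiate:
$$
\frac d{ds}\Big(e^{-isK}D(s)e^{isK}P\Big)=-i\,e^{-isK}\operatorname{Op}(\rho\,t_N(s))\,P\,e^{isK}.
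$$
The symbol $\rho\,t_N(s)$ lies in $\mathcal S^{m-N-1}$ and has polynomially bounded components. Integrate from $0$ to $s$, and use Lemma 2 and the unitarity of $e^{isK}$. This gives
$$
\big\|e^{isK}\operatorname{Op}(t)e^{-isK}P-D(s)P\big\|\le c\,(1+|s|)^{l}\,p^{(m-N-1)/2},
$$
with $c$ and $l$ independent of $s$ and $p$. Integrating against $\hat\chi$ proves the proposition. ∎

**Corollary 4.** *Let $N\ge1$.*

**(a)** *There is a differential map $g\mapsto G(g)\in\mathcal S^0$ such that*
$$
T_g=\operatorname{Op}(G(g))P+O(p^{-N}).
$$

**(b)** *For vector fields $U$ of type $(0,1)$ and $V$ of type $(1,0)$, there are $B_U,B_V\in\mathcal D^0$ such that*
$$
\nabla_UP=B_UP+O(p^{-N}),\qquad P\nabla_V=PB_V+O(p^{-N}).
$$

*Proof.* (a) Take $\chi$ supported in $(-\mu,\mu)$ and equal to $1$ near $0$. By (1), for large $p$ we have $\chi(K-\nu)=P$ whenever $|\nu|\le c/p$. So (5) gives $F_\chi(g)=T_g$. Take $G=\sum_{q<2N}A_q$ in Proposition 3.

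(b) Take $\chi$ supported in $(-\infty,0)$ and equal to $1$ on $[-\|\lambda\|_\infty,-2\mu]$. By (1), $K-\nu\ge-2c/p$ whenever $|\nu|\le c/p$. So (5) gives $F_\chi(\nabla_U)=0$ for large $p$.

On the other hand, (3) gives
$$
A_0\iota U=\chi(M)\iota U=\iota\chi(\lambda)U=\iota U .
$$
Proposition 3 therefore proves the first estimate, with
$$
B_U=-\sum_{q=1}^{2N}\operatorname{Op}(A_q\iota U)\in\mathcal D^0.
$$
The second follows by putting $U=\bar V$, taking adjoints and using (2). ∎

## 4. The product expansion

**Lemma 5.** *Let $N\ge1$, and let $(j,I)$ have weight $w\le0$. There are differential operators $\sigma_0,\dots,\sigma_{N-1}$ such that, for all $f\in C^\infty(X,\operatorname{End}E)$,*
$$
P\,p^jf\nabla_I\,P=\sum_{r=0}^{N-1}p^{-r}T_{\sigma_rf}+O(p^{-N}).
$$

*Proof.* If $w\le-2N$, the left side is $O(p^{-N})$ by Lemma 2. For $w>-2N$, we use induction on $(w,|I|)$ in lexicographic order.

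If $I$ is empty, the left side is $p^jT_f$ with $-N<j\le0$, and we are done. Otherwise write $I=aI_1$, and put $V=e_a'$ and $U=e_a''$. Then
$$
f\nabla_I=\nabla_V\circ f\nabla_{I_1}+f\nabla_{I_1}\nabla_U-(\nabla_Vf)\nabla_{I_1}+f[\nabla_U,\nabla_{I_1}].
$$
Multiply by $p^j$ and put $P$ on both sides. By Corollary 4(b), we may replace $\nabla_V$ by $B_V$ in the first term and $\nabla_U$ by $B_U$ in the second. The error is $O(p^{-N})$, because $p^jf\nabla_{I_1}P$ and $Pp^jf\nabla_{I_1}$ are $O(1)$ by Lemma 2.

The first three terms now have weight at most $w-1$. By (2), the last has weight at most $w$ and length less than $|I|$. After moving coefficients to the left, we have finitely many terms, each with a coefficient that is a differential operator applied to $f$. The induction hypothesis applies to each of them. ∎

**Existence of the expansion.** By Corollary 4(a),
$$
T_fT_g=Pf\,T_g=P\,f\operatorname{Op}(G(g))\,P+O(p^{-N}).
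$$
The operator $f\operatorname{Op}(G(g))$ is a finite sum of terms $p^jf\,G_{j,I}(g)\nabla_I$ of weight at most $0$, where each $G_{j,I}$ is a differential operator. Lemma 5 gives
$$
T_fT_g=\sum_{r=0}^{N-1}p^{-r}T_{C_r^N(f,g)}+O(p^{-N}). \tag{6}
$$
Each $C_r^N(f,g)$ is a finite sum of expressions $\sigma\big(f\,G_{j,I}(g)\big)$ with $\sigma$ a differential operator. Hence $C_r^N$ is bidifferential. That it does not depend on $N$ will follow from part 3.

**Proof of part 3.** Clearly $\|T_f\|\le\|f\|_\infty$. For the lower bound, fix $x_0\in X$. Choose coordinates $y$ centred at $x_0$ such that, at $x_0$, they are $\gamma$-orthonormal and
$$
J\partial_{2l-1}=\partial_{2l},\qquad iR=\sum_la_l\,dy_{2l-1}\wedge dy_{2l},\qquad a_l>0 .
$$
Then $\tau(x_0)=\sum_la_l$. Trivialize $L$ and $E$ by radial parallel transport, so that
$$
\nabla=d-\frac{ip}2\sum_la_l\,(y_{2l-1}dy_{2l}-y_{2l}dy_{2l-1})+O(p|y|^2+1).
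$$

Put $r_l^2=y_{2l-1}^2+y_{2l}^2$, and fix a cutoff $\phi$ equal to $1$ near $0$. For a unit vector $v\in E_{x_0}$, let $u_v$ be the $L^2$-normalization of
$$
\phi(y)\exp\Big(-\frac p4\sum_la_lr_l^2\Big)v .
$$
The substitution $y\mapsto y/\sqrt p$ gives
$$
\int|y|^k|u_v|^2=O(p^{-k/2}),\qquad \int r_l^2|u_v|^2=\frac{2+o(1)}{pa_l}.
$$
Hence
$$
\|\nabla u_v\|^2=\frac{p^2}2\sum_la_l^2\int r_l^2|u_v|^2+o(p)=p\,\tau(x_0)+o(p).
$$
So $\langle Ku_v,u_v\rangle\to0$. By (1),
$$
\mu\|Qu_v\|^2\le\langle Ku_v,u_v\rangle+c/p\to0 .
$$
For unit vectors $v_1,v_2\in E_{x_0}$, it follows that
$$
\langle T_fu_{v_1},u_{v_2}\rangle=\langle fu_{v_1},u_{v_2}\rangle+o(1)\to\langle f(x_0)v_1,v_2\rangle .
$$
Thus $\liminf\|T_f\|\ge\|f\|_\infty$. ∎

**End of the proof of part 1.** Suppose that $\sum_{r<N}p^{-r}T_{h_r}=o(p^{1-N})$. Then every $h_r$ vanishes, since otherwise part 3 would fail for the first nonzero one. So the coefficients in (6) are unique and independent of $N$. ∎

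The same uniqueness, applied to $(T_fT_g)T_h=T_f(T_gT_h)$, shows that $f*g=\sum_r\hbar^rC_r(f,g)$ is associative.

## 5. The first two coefficients

We now prove part 2. We allow vector fields with coefficients in $\operatorname{End}E$: for a finite sum $\xi=\sum h_l\otimes U_l$, put $\nabla_\xi=\sum h_l\nabla_{U_l}$. Corollary 4(b), Lemma 2 and the Leibniz rule give
$$
\nabla_{\xi''}P=O(1),\qquad P\nabla_{\xi'}=O(1),\qquad\text{and hence}\qquad P\nabla_\xi P=O(1). \tag{7}
$$

For $g\in C^\infty(X,\operatorname{End}E)$, define $\xi_g$ by $iR(\xi_g,\cdot)=\nabla g$. Then $\lambda\xi_g=-2i\sum_a(\nabla_ag)\otimes e_a$. Consider the Kostant–Souriau operator
$$
\tilde g=g+\frac ip\nabla_{\xi_g}.
$$
By (4), the terms of weight $-1$ in $[K,\tilde g]$ cancel, so $[K,\tilde g]\in\mathcal D^{-2}$. By (1) and Lemma 2,
$$
\mu\|Q\tilde gP\|\le\|K\tilde gP\|\le\|[K,\tilde g]P\|+\|\tilde gP\|\,\|KP\|=O(p^{-1}).
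$$
By (7), $P\tilde gP=T_g+O(p^{-1})$. Therefore $\tilde gP=T_g+O(p^{-1})$, which is the first of the two formulas
$$
QgP=-\frac ip\nabla_{\xi_g}P+O(p^{-1}),\qquad PfQ=-\frac ipP\nabla_{\xi_f}+O(p^{-1}). \tag{8}
$$
The second is the adjoint of the first for $g=f^*$, since $(\nabla_{\xi_{f^*}})^*+\nabla_{\xi_f}\in\mathcal D^0$.

Multiplying the two formulas in (8) and using Lemma 2 gives
$$
T_fT_g-T_{fg}=-(PfQ)(QgP)=p^{-2}P\nabla_{\xi_f}\nabla_{\xi_g}P+O(p^{-3/2}). \tag{9}
$$
By (7) and Lemma 2, we may replace $\xi_f$ by $\xi_f''$ and $\xi_g$ by $\xi_g'$ within the same error.

Let $U$ have type $(0,1)$, let $V$ have type $(1,0)$, and let $h,k$ be sections of $\operatorname{End}E$. By (2),
$$
h\nabla_U\circ k\nabla_V\equiv p\,hk\,R(U,V)+hk\nabla_V\nabla_U\pmod{\mathcal D^1}.
$$
By Lemma 2 and (7), $(Phk\nabla_V)(\nabla_UP)=O(p^{1/2})$. So (9) becomes
$$
T_fT_g=T_{fg}+p^{-1}T_{R(\xi_f'',\,\xi_g')}+O(p^{-3/2}),
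$$
where endomorphisms are multiplied in the order written. By uniqueness,
$$
C_0(f,g)=fg,\qquad C_1(f,g)=R(\xi_f'',\xi_g').
$$

In the frame $(w_l)$ we have
$$
\xi_f''=i\sum_l(\nabla_{w_l}f)\otimes\bar w_l,\qquad \xi_g'=-i\sum_l(\nabla_{\bar w_l}g)\otimes w_l,
$$
which gives the stated formula for $C_1$. Finally, let $f,g$ be scalar. Since $R$ has type $(1,1)$,
$$
C_1(f,g)-C_1(g,f)=R(\xi_f'',\xi_g')+R(\xi_f',\xi_g'')=R(\xi_f,\xi_g)=i\,dg(\xi_f)=i\{f,g\}.
$$
Part 1 with $N=2$ now gives the commutator estimate. This completes the proof of the theorem. ∎

## Appendix: proof of the gap (1)

The gap is known [GU, MM1]. We include a proof so that nothing above depends on those papers.

Put $b_a=\nabla_{e_a''}$ and $\|bu\|^2=\sum_a\|b_au\|^2$. Since $T^{1,0}X$ and $T^{0,1}X$ are orthogonal for the Hermitian metric,
$$
\nabla^*\nabla=\sum_a\big(\nabla_{e_a'}^*\nabla_{e_a'}+b_a^*b_a\big).
$$
By (2), $\nabla_{e_a'}^*\nabla_{e_a'}$ equals $b_a^*b_a+pR(e_a',e_a'')$, up to terms of length at most one with $p$-independent coefficients. Also $\sum_aR(e_a',e_a'')=\tau$. Hence
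$$
H=2\sum_ab_a^*b_a+\nabla_Y+\Psi,
$$
where the complex vector field $Y$ and the endomorphism $\Psi$ do not depend on $p$.

Split $Y$ by type and integrate $\nabla_{Y'}$ by parts. This gives $|\langle\nabla_Yu,u\rangle|\le c(\|bu\|+\|u\|)\|u\|$, and therefore
$$
\|bu\|^2-c\|u\|^2\le\langle Hu,u\rangle\le3\|bu\|^2+c\|u\|^2. \tag{10}
$$
In particular, $K\ge-c/p$.

Let $P$ be the spectral projection of $K$ for $(-\infty,\mu)$. Its range is a finite-dimensional $K$-invariant space of smooth sections, and $KP=O(1)$. These are the only properties of $P$ used in Lemma 2, so that lemma applies.

Suppose that $Ku=\nu u$, with $\|u\|=1$ and $\nu<\mu$. By (4) and Lemma 2,
$$
(K-\nu)b_au=[K,b_a]u=\nabla_{\lambda e_a''}u+O(1)\qquad\text{in }L^2 .
$$
Pair this with $b_au$ and sum over $a$. At each point, $\sum_a\langle\nabla_{\lambda e_a''}u,\nabla_{e_a''}u\rangle$ is the trace of a sesquilinear form. Computing it in an orthonormal eigenbasis of $\lambda$ and using (3), we see that it is at most $-2\mu\sum_a|b_au|^2$. Thus
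$$
-(\mu+c/p)\|bu\|^2\le\sum_a\big\langle(K-\nu)b_au,b_au\big\rangle\le-2\mu\|bu\|^2+c\|bu\| .
$$
For large $p$ this forces $\|bu\|=O(1)$. By (10), $p\nu=\langle Hu,u\rangle=O(1)$, uniformly over such eigenvalues. This proves (1). ∎

## References

- [AIK] H. Adachi, G. Ishiki, S. Kanno, *Vector bundles on fuzzy Kähler manifolds*, arXiv:2210.01397.
- [BG] L. Boutet de Monvel, V. Guillemin, *The spectral theory of Toeplitz operators*, Ann. of Math. Studies 99, 1981.
- [BMS] M. Bordemann, E. Meinrenken, M. Schlichenmaier, *Toeplitz quantization of Kähler manifolds and $gl(N)$, $N\to\infty$ limits*, Comm. Math. Phys. 165 (1994).
- [C1] L. Charles, *Quantization of compact symplectic manifolds*, arXiv:1409.8507.
- [C2] L. Charles, *Landau levels on a compact manifold*, arXiv:2012.14190.
- [C3] L. Charles, *On the spectrum of nondegenerate magnetic Laplacians*, Anal. PDE 17 (2024).
- [GU] V. Guillemin, A. Uribe, *The Laplace operator on the $n$-th tensor power of a line bundle: eigenvalues which are uniformly bounded in $n$*, Asymptotic Anal. 1 (1988).
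- [H] M. B. Hastings, *Quasi-adiabatic continuation for disordered systems: applications to correlations, Lieb–Schultz–Mattis, and Hall conductance*, arXiv:1001.5280.
- [HW] M. B. Hastings, X.-G. Wen, *Quasi-adiabatic continuation of quantum states: the stability of topological ground state degeneracy and emergent gauge invariance*, arXiv:cond-mat/0503554.
- [ILMM] L. Ioos, W. Lu, X. Ma, G. Marinescu, *Berezin–Toeplitz quantization for eigenstates of the Bochner-Laplacian on symplectic manifolds*, arXiv:1703.06420.
- [ILMM2] L. Ioos, W. Lu, X. Ma, G. Marinescu, *Berezin–Toeplitz quantization of non-compact manifolds*, arXiv:2605.19079.
- [K1] Yu. A. Kordyukov, *On asymptotic expansions of generalized Bergman kernels on symplectic manifolds*, arXiv:1703.04107.
- [K2] Yu. A. Kordyukov, *Berezin–Toeplitz quantization associated with higher Landau levels of the Bochner Laplacian*, J. Spectr. Theory 12 (2022), 143–167.
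- [KMM] Yu. A. Kordyukov, X. Ma, G. Marinescu, *Generalized Bergman kernels on symplectic manifolds of bounded geometry*, arXiv:1806.06401.
- [LMM] W. Lu, X. Ma, G. Marinescu, *Donaldson's $Q$-operators for symplectic manifolds*, Sci. China Math. 60 (2017).
- [MM1] X. Ma, G. Marinescu, *The spin$^c$ Dirac operator on high tensor powers of a line bundle*, Math. Z. 240 (2002).
- [MM2] X. Ma, G. Marinescu, *Generalized Bergman kernels on symplectic manifolds*, Adv. Math. 217 (2008).
- [MM3] X. Ma, G. Marinescu, *Toeplitz operators on symplectic manifolds*, arXiv:0806.2370.
- [S] M. Schlichenmaier, *Deformation quantization of compact Kähler manifolds by Berezin–Toeplitz quantization*, arXiv:math/9910137.
- [T] G. M. Tuynman, *Quantization: towards a comparison between methods*, J. Math. Phys. 28 (1987).
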